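\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A self-dual derived category of tensor representations of $\mathfrak{gl}(V)$}
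\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a complex vector space $V$ of countable dimension, we construct an abelian monoidal category $\A$ of representations of $\gl(V)$ which contains both categories of topological tensor representations of Esposito and Penkov. We prove that its objects have finite length, classify the simple ones, and show that the Grothendieck ring of $\A$ is the free product of two copies of the ring of symmetric functions.

The main theorem identifies the bounded derived category of $\A$ with the homotopy category of the free monoidal category on a symmetric object with a one-sided dual. It follows that this derived category, like the category of finite-dimensional $\gl(n)$-modules, has tensor products, internal Homs and an involutive duality.
\end{abstract}

\section{Introduction}

Fix a complex vector space $V$ of countable dimension, with dual $V^*=\Hom(V,\CC)$, and write $\gl(V)$ for the Lie algebra of all its endomorphisms. Esposito and Penkov \cite{EP} asked for a category of $\gl(V)$-modules that can play the role of the finite-dimensional $\gl(n)$-modules. The objects of the classical category have finite length, and one can take their tensor products, duals and spaces of linear maps. In particular, there is both an evaluation and a coevaluation morphism.

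The known answers have one half of this structure. The tensor modules over $\gl(\infty)$ \cite{DPS,SS} and over Mackey Lie algebras \cite{PS,CP,PT} are built on a pairing. In \cite{EP} two categories of topological modules are constructed; see \cite{EP2} for Tate spaces. The category $\T_{\gl(V)}$ contains the evaluation $V\otimes V^*\to\CC$, but not the adjoint representation. The category $\widehat\T_{\gl(V)}$ contains the coevaluation $\CC\to\gl(V)$, but not $V\otimes V^*$. Continuous duality interchanges the two categories and preserves neither. They cannot be joined into an abelian category of Hausdorff modules, because the inclusion $V\otimes V^*\subset\gl(V)$ has dense image.

We join them by regarding topological vector spaces as functors. The modules $V$ and $V^*$ become
$$E=V\otimes(-),\qquad F=\Hom(V,-),$$
and then $V\otimes V^*$ and $\gl(V)$ become the compositions $EF$ and $FE$. We let $\A=\A_{\gl(V)}$ consist of all subquotients of finite direct sums of words in $E$ and $F$. No closedness condition is imposed, so that the Calkin module $FE/EF$ is an object. The categories $\T_{\gl(V)}$ and $\widehat\T_{\gl(V)}$ are full subcategories of $\A$. Our results are the following.

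\begin{enumerate}
\item Every object of $\A$ has finite length, and $\A$ is an ascending union of highest weight categories. The simple objects are indexed by sequences of Young diagrams
$$(\lambda_0,\mu_0;\lambda_1,\mu_1;\dots;\lambda_r,\mu_r),\qquad r\ge0,\quad \lambda_l,\mu_l\neq\emptyset\ \text{ for } l\ge1$$
(Theorem~\ref{thm:main}). Those with $r=0$ are the familiar simple tensor modules.
\item The category $D^b(\A)$ is the bounded homotopy category of the free idempotent complete linear monoidal category on an object with a symmetric crossing and a one-sided dual (Theorem~\ref{thm:main}).
\item Each simple object is an ordered product of $r+1$ simple factors, and $K_0(\A)$ is the free product $\Lambda*\Lambda$, where $\Lambda$ is the ring of symmetric functions (Theorem~\ref{thm:product}). For the categories of \cite{DPS,EP} one gets $\Lambda\otimes\Lambda$.
\item The category $\A$ also has an exact symmetric tensor product. For this product $D^b(\A)$ has internal Homs, and $X\mapsto\underline{\Hom}(X,\CC)$ is an involutive antiequivalence extending continuous duality (Theorem~\ref{thm:dual}).
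\end{enumerate}
We do not compute the Exts between simple objects, and we leave open whether $\A$ is Koszul.

Several ingredients come from earlier work. Composition of functors and our symmetric product correspond to two of Beilinson's tensor products \cite{Bei,Po}. The description of spaces by endofunctors appears in \cite{Fr}, and is analogous to the solid modules of Clausen and Scholze. The spaces underlying our words are finiteness spaces in the sense of Ehrhard \cite{Eh}. The free category in (2) occurs as an intermediate step in the presentations of the oriented Brauer and Heisenberg categories \cite{Br,Sa}, and we use it as a triangular category in the spirit of \cite{SS2}. The relation between this category and $\A$ resembles the relation between a Deligne category and its abelian envelope \cite{EHS}. Standard and costandard objects are handled by the method of \cite{BGS,Bez}.

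The paper is arranged as follows. Section 2 introduces $\A$. In Section 3 we find a diagram basis of the free category, and sort infinite tensors according to the relative growth of their indices. Section 4 contains the proof of the main theorem. Its key point is that contraction and coevaluation are the cokernel and the kernel of two difference operators. Section 5 treats products, duality and universality.

\section{Preliminaries on generalized vector spaces}

The ground field is $\CC$, and $\NN=\{1,2,\dots\}$. We fix a basis of $V$ indexed by $\NN$, with matrix units $e_{nm}$.

\subsection{Spaces and representations}

\begin{defn}
A \emph{generalized space} is a linear endofunctor $X$ of the category of vector spaces such that each element of $X(U)$ lies in $X(U_0)$ for some subspace $U_0\subset U$ of at most countable dimension.
\end{defn}

Every subspace of a vector space is a retract. Hence a generalized space is an exact functor, and its subfunctors and quotients are generalized spaces. We obtain an abelian category. Composition $XY$ is a monoidal structure on it, exact in both variables, whose unit $\one$ is the identity functor. For $W$ of at most countable dimension put $h_W=\Hom(W,-)$. By exactness, every generalized space is a filtered colimit of functors $h_W$.

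The Day convolution $X\otimes^*Y$ is characterized by the property that its morphisms to $Z$ are the natural bilinear maps $X(U)\times Y(U')\to Z(U\otimes U')$. It is symmetric, commutes with colimits, and satisfies $h_W\otimes^*h_{W'}=h_{W\otimes W'}$. Thus $X\otimes^*h_W=Xh_W$, and so $\otimes^*$ is exact in both variables.

Let $\g(U)=\Hom(V,V\otimes U)$ be the space of column-finite matrices with entries in $U$. This is a Lie algebra with respect to $\otimes^*$, and $\g(\CC)=\gl(V)$.

\begin{defn}
A \emph{representation} is a module over $\g$, i.e., a generalized space $X$ with natural bilinear maps $\g(U')\times X(U)\to X(U'\otimes U)$ satisfying the usual commutation rule.
\end{defn}

Allowing arbitrary coefficients $U'$ takes the place of continuity of the action. The functors $E$ and $F$ are representations. If $X$ and $Y$ are representations, so are $X\otimes^*Y$ and $XY$, by the Leibniz rule. On $XY$, the action through $X$ uses the canonical map $U'\otimes Y(U)\to Y(U'\otimes U)$, and the action through $Y$ is obtained by applying the functor $X$.

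\subsection{Words and the category $\A$}

A \emph{word} is a finite composition of the letters $E$ and $F$. The positions of $E$ form the set $I$ of \emph{upper legs}, and those of $F$ form the set $J$ of \emph{lower legs}. The pair $(|I|,|J|)$ is the \emph{bidegree}. We write $b<a$ if $b$ is to the left of $a$.

Put $J_*=J\sqcup\{*\}$, where $*$ precedes all legs, and for $x\in\NN^{I\sqcup J}$ set $x_*=0$. Let $\cF$ be the directed set of nondecreasing functions $f:\mathbb Z_{\ge0}\to\NN$ with $f(t)>t$. By induction on the length of a word $w$, the space $w(U)$ consists of the arrays $T:\NN^{I\sqcup J}\to U$ such that, for some $f\in\cF$, all $x\in\supp T$ satisfy
\begin{equation}\label{eq:supp}
\text{for each } a\in I \text{ there is } b\in J_* \text{ with } b<a \text{ and } x_a\le f(x_b).
\end{equation}
A matrix $g\in\g(U')$ acts separately on each leg: by left multiplication $g_a$ on an upper index, and by right multiplication $g_b$ on a lower index. We call these maps \emph{leg operations}. The action of $\g$ is $\sum_a g_a-\sum_b g_b$.

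\begin{defn}
The category $\A_d$ is the full subcategory of representations formed by the subquotients of finite direct sums of words of length at most $d$. We set $\A=\bigcup_d\A_d$.
\end{defn}

These categories are abelian, and $\A$ is closed under composition.

Recall from \cite{EP} that $\T_{\gl(V)}$ and $\widehat\T_{\gl(V)}$ consist of the closed subquotients of finite direct sums of, respectively, the ind-linearly compact modules $\mathbf V^{p,q}=V^{\otimes p}\otimes(V^{\otimes q})^*$ and the pro-discrete modules $\widehat{\mathbf V}^{p,q}=\Hom(V^{\otimes q},V^{\otimes p})$.

\begin{prop}\label{prop:embed}
There are exact fully faithful functors from $\T_{\gl(V)}$ and $\widehat\T_{\gl(V)}$ to $\A$ which send $\mathbf V^{p,q}$ to $E^pF^q$ and $\widehat{\mathbf V}^{p,q}$ to $F^qE^p$.
\end{prop}

\begin{proof}
For a pro-discrete space $Z=\varprojlim Z_i$ put $\underline Z(U)=\varprojlim (Z_i\otimes U)$. For an ind-linearly compact space $W=\bigcup W_i$ put $\underline W=\bigcup\underline{W_i}$. This gives the stated values.

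Given a basis of $U$, an element of $\underline Z(U)$ is a family of vectors tending to zero. A natural transformation acts coordinatewise on such families, so it is the same as a continuous linear map. For ind-linearly compact spaces the same conclusion follows from Yoneda's lemma, since $\underline{W_i}=h_{W_i^*}$. The action of $\g(U')$ is computed coordinatewise from that of $\gl(V)$. Hence closed submodules give subrepresentations, and the two notions of equivariance agree. Exactness holds because closed subspaces have topological complements \cite[Proposition 2.9]{EP}.
\end{proof}

\section{Diagrams and orders of growth}

\subsection{The category $\cH$}

Let $\cH$ be the strict linear monoidal category generated by objects $E,F$ and morphisms $s:EE\to EE$, $\varepsilon:EF\to\one$, $\eta:\one\to FE$, with relations
$$s^2=1,\quad (sE)(Es)(sE)=(Es)(sE)(Es),\quad(\varepsilon E)(E\eta)=1_E,\quad(F\varepsilon)(\eta F)=1_F .$$
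The flip, the evaluation and the coevaluation define a monoidal functor $\Phi:\cH\to\A$.

A \emph{diagram} from a word $u$ to a word $w$ is a perfect matching of their letters. Its strands are \emph{caps}, joining an $E$ and an $F$ of $u$; \emph{cups}, joining an $E$ and an $F$ of $w$; and \emph{through strands}, joining equal letters of $u$ and $w$. A diagram is \emph{admissible} if:
\begin{itemize}
\item $E$ precedes $F$ in each cap, and $F$ precedes $E$ in each cup;
\item whenever a through $F$ precedes a through $E$ in $u$, it does so in $w$.
\end{itemize}

\begin{prop}\label{prop:basis}
The space $\Hom_\cH(u,w)$ has a basis indexed by the admissible diagrams, and composition is given by concatenation.
\end{prop}

\begin{proof}
Define $t=(FE\varepsilon)(FsF)(\eta EF):EF\to FE$. Define $c_u:Eu\to uE$ by $c_E=s$, $c_F=t$ and $c_{uv}=(uc_v)(c_uv)$. Let $c'_u=(Fu\varepsilon)(Fc_uF)(\eta uF):uF\to Fu$ be its mate, and put $s'=c'_F$. Then $s'$ is the transpose of $s$, so $s'^2=1$. The maps $c_u$ are natural in $u$: for $s$ this is the braid relation, and for $\varepsilon,\eta$ it follows from the other three relations. Hence the maps $c'_u$ are natural as well.

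Call a \emph{tangle} any composite of the morphisms $s,t,s',\varepsilon,\eta$ tensored with identities. Tangles span $\cH$.

The diagram of a tangle is admissible and has no loops. This property is clearly preserved by appending $s,t,s'$ or $\eta$. Suppose $\varepsilon$ is appended at adjacent letters $E,F$. They do not form a cup, so no loop arises. If both are through letters, we get a cap with $E$ first. If exactly one is, then a through $F$ moves to the left or a through $E$ moves to the right. If neither is, we get a cup with $F$ first.

Conversely, every admissible diagram comes from a tangle: close the caps, sort the through strands by transposing adjacent inverted pairs, and open the cups. On finitely supported arrays, $\Phi$ of a tangle is the usual operator attached to its diagram, and these operators are linearly independent. It remains to prove that a tangle is determined by its diagram.

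We claim that each tangle $\varphi:Eu\to w$ has one of the forms
$$\varphi=(c_{w_1}w_2)(E\varphi')\ \ (w=w_1Ew_2),\qquad \varphi=\varphi'(\varepsilon u_1u_2)(Ec'_{u_1}u_2)\ \ (u=u_1Fu_2),$$
and each tangle $\psi:u\to Fw$ has one of the forms
$$\psi=(Fc_{w_1}w_2)(\eta w_1w_2)\varphi',\qquad \psi=(F\varphi')(c'_{u_1}u_2).$$
Here $\varphi'$ is a tangle with no more factors $\varepsilon,\eta$ than the given one. The two lists correspond under the adjunction $\varphi=(\varepsilon w)(E\psi)$. We prove both assertions by induction on the number of factors $\varepsilon,\eta$, and then on the total number of factors.

Append a generator to a tangle $\varphi$ of one of the listed forms. The second form is preserved. So is the first, by naturality of $c$ and by $s^2=1$, unless we append $\varepsilon$ at the distinguished $E$. In that case $w_2=Fw_3$, and the new tangle equals $(\varepsilon w_1w_3)(E\psi)$ with $\psi=(c'_{w_1}w_3)\varphi'$. This $\psi$ has fewer factors $\varepsilon,\eta$, so induction applies. The argument for $\psi$ is symmetric, with generators added at the source.

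Now suppose two tangles $u\to w$ have the same diagram. If $u$ begins with $E$ or $w$ begins with $F$, remove the corresponding strand by the claim, and use induction on the number of strands. Otherwise admissibility forces $u=w=\one$, and both tangles are empty.
\end{proof}

Let $\cC\subset\cH$ be the subcategory spanned by the diagrams without cups and caps. We denote additive idempotent completions by a bar. Thus we have $\bar\cH$, its part $\bar\cH_d$ generated by the words of length at most $d$, and the part $\bar\cC_{p,q}$ of $\bar\cC$ of bidegree $(p,q)$.

\subsection{Types}

Fix finite sets $I$ and $J$. A \emph{type} is a relation $R\subset I\times J_*$ whose rows $R(a)\subset J_*$ are nonempty and totally ordered by inclusion, and such that every row containing $*$ equals $J_*$. Equivalently, a type is a pair of decompositions
$$I=I_0\sqcup\dots\sqcup I_r,\qquad J=J_0\sqcup\dots\sqcup J_r,\qquad I_l,J_l\ne\emptyset\ \text{ for } l\ge1 .$$
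The legs in $I_l\sqcup J_l$ have \emph{level} $l$, the element $*$ has level $0$, and $(a,b)\in R$ if and only if the level of $a$ does not exceed that of $b$.

Order the types by inclusion. Let $\cM=\cM(I,J)$ be the category of covariant functors from this poset to finite-dimensional vector spaces. For an upper set $D$, let $\CC_D$ be the constant functor on $D$ extended by zero. The simple object $Q_R$ supported at $R$ has projective cover $P_R=\CC_{\{R'\supseteq R\}}$.

For $x\in\NN^{I\sqcup J}$ and $f\in\cF$ put $R_f(x)=\{(a,b): x_a\le f(x_b)\}$. This relation increases with $f$, and is a type unless it has an empty row. We let $M\in\cM$ vanish on relations with an empty row, and define
$$\rho(M)(U)=\varinjlim_{f\in\cF}\ \prod_x M(R_f(x))\otimes U .$$
A generalized space equipped with leg operations will be called a \emph{leg module}. The space $\rho(M)$ is one. Indeed, if $g_{nm}=0$ for $n>h(m)$, with $h\in\cF$, then the usual formulas for $g_a$ and $g_b$ are finite sums and map the term indexed by $f$ to the term indexed by $hfh$. The functor $\rho$ is exact.

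\begin{lem}\label{lem:simple}
The leg modules $\rho(Q_R)$ are simple. The space $\Hom(\rho(P_R),\rho(Q_{R'}))$ is $\CC$ if $R=R'$, and zero otherwise.
\end{lem}

\begin{proof}
Put $X_f=\{x:R_f(x)\supseteq R\}$. Call a set \emph{small} if $R_f(x)\supsetneq R$ on it for some $f$. Then $\rho(P_R)$ consists of the arrays supported on some $X_f$, and $\rho(Q_R)$ is its quotient by the arrays with small support. For $f'\ge f$ the set
$$Y_{f,f'}=\{x\in X_f:R_{f'}(x)=R\}$$
is nonempty, as one sees by choosing the entries level by level. So $X_f$ is not small, and $\rho(Q_R)\ne0$.

\emph{Step 1: transports.} Let $h\in\cF$, and let $y\mapsto x(y)$ be a partially defined map with
\begin{equation}\label{eq:transport}
y_a\le h(x(y)_a)\ \ (a\in I),\qquad x(y)_b\le h(y_b)\ \ (b\in J).
\end{equation}
Let $\theta_y:U\to U'$ be linear maps. The array $y\mapsto\theta_yT(x(y))$, extended by zero, is called a \emph{transport} of $T$.

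A transport is a composite of leg operations and a linear map of coefficients. To see this, apply on every leg a matrix with linearly independent entries in the positions $n\le h(m)$. The result has at $y$ the entry $\sum_x u_{y,x}\otimes T(x)$, with vectors $u_{y,x}$ that are linearly independent for distinct pairs $(y,x)$. Now send $u_{y,x}\otimes u$ to $\theta_y(u)$ if $x=x(y)$, and to zero otherwise.

\emph{Step 2: an array $T\in\rho(P_R)(U)$ whose support is not small generates $\rho(P_R)$.} Take $T'\in\rho(P_R)(U')$, and $f$ such that $X_f$ contains both supports. We use the tree argument familiar from the study of unbounded subsets of $\NN^\NN$. An \emph{$l$-node} is an $\NN$-valued function on the legs of level at most $l$. An $r$-node is \emph{good} if it lies in $\supp T$. For $l<r$, an $l$-node $z$ is good if for every $k$ it extends to a good $(l+1)$-node $z[k]$ whose new upper entries are all at least $k$.

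Suppose that no $0$-node is good. For each bad $l$-node $z$ with $l<r$, choose a number $k(z)$ for which there is no such extension. Given $x\in\supp T$, let $l$ be maximal such that the $l$-node $z$ of $x$ is bad. Then $x_a<k(z)$ for some $a\in I_{l+1}$. The entries of $z$ are at most $f(x_b)$, where $b\in J_*$ has the largest entry among the elements of level at most $l$. Only finitely many nodes have entries below a given bound. Hence $x_a\le f'(x_b)$ for some $f'\ge f$ independent of $x$. Since $(a,b)\notin R$, the support of $T$ is small, a contradiction.

Fix a good $0$-node $z$ and the extensions of all good nodes. For $y\in\supp T'$ put $x(y)=z[k_1]\cdots[k_r]$, where $k_l=\max_{a\in I_l}y_a$. Then $y_a\le x(y)_a$ for $a\notin I_0$, and $y_a\le f(0)$ for $a\in I_0$. For $b\in J_l$, the number $x(y)_b$ depends only on $k_1,\dots,k_l$, and these are at most $f(y_b)$. So \eqref{eq:transport} holds for some $h$. As $T(x(y))\neq0$, the array $T'$ is a transport of $T$.

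Thus $\rho(Q_R)$ is simple, and is the only simple quotient of $\rho(P_R)$.

\emph{Step 3.} Let $\varphi:\rho(Q_R)\to\rho(Q_{R'})$ be an isomorphism. It commutes with transports. Let $T$ be the array on $X_f$ whose entries $u_x$ are basis vectors. Projecting the entry at each $x\in X_f$ to $\CC u_x$ is a transport which fixes $T$. Therefore $\varphi(T)$ is represented by an array $c(x)u_x$ supported on $X_f$. Its class in $\rho(Q_{R'})$ vanishes unless $R\subseteq R'$. By symmetry, $R=R'$.

Let $1_i$ be the unit vector of a leg $i$. Consider the domain where $y$ and $y+1_i$ both lie in $X_f$. On it, the transport with $x(y)=y+1_i$ and $u_{y+1_i}\mapsto u_y$ has the same effect on $T$ as restriction. Hence $c(y+1_i)=c(y)$ on this domain outside a small set. Choose $f'$ so that $Y_{f,f'}$ misses these small sets for all $i$.

Any two points of $Y_{f,f'}$ are bounded above by a third. One can reach it from either point by steps $1_i$ inside $Y_{f,f'}$: raise first the entries in $J_r$, then those in $I_r$, then those in $J_{r-1}$, and so on. So $c$ is constant on $Y_{f,f'}$, whose complement in $X_f$ is small. Hence $\varphi$ is a scalar.
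\end{proof}

\subsection{Words as a tilting family}

A \emph{labelled word} is a word whose sets of legs are identified with $I$ and $J$. For such a word $w$, let $D_w$ be the upper set of types $R$ in which every row $R(a)$ contains an element preceding $a$. By \eqref{eq:supp}, $\rho(\CC_{D_w})=w$. We write $w\le w'$ if the diagram from $w$ to $w'$ that preserves the labels is admissible.

For disjoint sets of legs we define a biexact product
$$\circ:\cM(I,J)\times\cM(I',J')\to\cM(I\sqcup I',J\sqcup J'),\qquad (M\circ M')(R)=M(R^{(1)})\otimes M'(R^{(2)}).$$
Here $R^{(1)}(a)=R(a)\cap J_*$ for $a\in I$. For $a\in I'$, the row $R^{(2)}(a)$ is $J'_*$ if $R(a)$ meets $J_*$, and is $R(a)$ otherwise. Directly from the definitions, $\CC_{D_w}\circ\CC_{D_{w'}}=\CC_{D_{ww'}}$. Moreover,
\begin{equation}\label{eq:concat}
Q_{R_1}\circ Q_{R_2}=Q_R\quad\text{if $R_2$ has no legs of level $0$},
\end{equation}
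where $R$ is obtained by placing the positive levels of $R_2$ above the levels of $R_1$. Indeed, on the support of the product one of the rows is $J'$. The rows indexed by $I$ are not contained in $J'$, so they contain it.

\begin{prop}\label{prop:tilt}
The objects $\CC_{D_w}$ generate $D^b(\cM)$. The space $\Ext^k(\CC_{D_w},\CC_{D_{w'}})$ is $\CC$ if $k=0$ and $w\le w'$, and zero otherwise.
\end{prop}

\begin{proof}
Both assertions are proved by induction on the number of legs.

If a type $R$ has $r=0$, then $Q_R=\CC_{D_w}$ for a labelled word $w=E^pF^q$. There is at most one type with $r=1$ and no legs of level $0$. For all remaining types, $Q_R$ is a product \eqref{eq:concat} of two objects with fewer legs, so it lies in the subcategory generated by words. A labelled word $F^qE^p$ gives the constant functor, which contains each $Q_R$ once. This accounts for the exceptional type.

Extension by zero from an upper set is exact and left adjoint to restriction. Hence the Ext group in question is the relative cohomology $H^k(D_w,Z)$ of nerves, where $Z=D_w\setminus D_{w'}$. The poset $D_w$ has a greatest element. So it suffices to show that $Z$ is empty if $w\le w'$, and contractible otherwise. There are three cases.

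If $w$ begins with $a\in I$, then $R(a)=J_*$ for all $R\in D_w$. Deleting $a$ from both words changes neither $Z$ nor the validity of $w\le w'$.

Suppose $w'$ begins with $b\in J$. Replace every row containing $b$ by $J_*$. This is an order-preserving map $Z\to Z$ which enlarges each type, since a row violating the condition for $w'$ does not contain $b$. It is therefore a deformation retraction onto the types in which $b$ has level $0$. These form the poset $Z$ of the two words with $b$ deleted.

In the remaining case $w$ begins with $b\in J$ and $w'$ begins with $a\in I$, so $w\not\le w'$. The map $R\mapsto R\setminus\{(a,*)\}$ retracts $Z$ onto $\{R\in D_w:(a,*)\notin R\}$. This subset of $Z$ has the greatest element $(I\times J_*)\setminus\{(a,*)\}$.
\end{proof}

Now take $I=\{1,\dots,p\}$, $J=\{p+1,\dots,p+q\}$ and $G=S_p\times S_q$. Let $\cM^G$ be the category of $G$-equivariant objects of $\cM$. The stabilizer of a type is $\prod_l S_{I_l}\times S_{J_l}$. Hence the simple objects $Q_\bl$ of $\cM^G$ are indexed by the sequences
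$$\bl=(\lambda_0,\mu_0;\dots;\lambda_r,\mu_r),\qquad\lambda_l,\mu_l\neq\emptyset\ \text{ for } l\ge1,$$
of bidegree $(\sum|\lambda_l|,\sum|\mu_l|)=(p,q)$. We call them \emph{labels}, and put $|\bl|=p+q$. The projective cover $P_\bl$ of $Q_\bl$ is, as an object of $\cM$, a sum of objects $P_R$.

To a word $w$ of bidegree $(p,q)$ attach the sum $M_w\in\cM^G$ of the objects $\CC_{D_w}$ over all labellings. Every object of $\cM^G$ is a summand of the object induced from its restriction to $\cM$. Thus Proposition~\ref{prop:tilt} and Lemma~\ref{lem:simple} give the following.

\begin{cor}\label{cor:equiv}
The functor $w\mapsto M_w$ induces an equivalence $K^b(\bar\cC_{p,q})\simeq D^b(\cM^G)$. The equivariant leg modules $\rho(Q_\bl)$ are simple, and $\dim\Hom^G(\rho(P_\bl),\rho(Q_\bn))=\delta_{\bl\bn}$.
\end{cor}

From now on we also regard the objects of $\cM^G$ as complexes over $\bar\cC_{p,q}$.

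\section{The structure of the category $\A$}

\subsection{Two Koszul complexes}

A \emph{matching} $m$ of a word $w$ is a set of disjoint pairs $\pi=(a,b)\in I\times J$. Let $w\setminus m$ be the word with these legs deleted. If $a<b$, the category $\cH$ contains a cap $w\to w\setminus\pi$. If $b<a$, it contains a cup $w\setminus\pi\to w$. With the usual Koszul signs we obtain complexes
$$\Delta(w)=\Big[w\to\bigoplus_{|m|=1}w\setminus m\to\bigoplus_{|m|=2}w\setminus m\to\cdots\Big],\qquad
\nabla(w)=\Big[\cdots\to\bigoplus_{|m|=1}w\setminus m\to w\Big],$$
with $w$ in degree $0$. In $\Delta(w)$ the matchings consist of pairs with $a<b$, and in $\nabla(w)$ of pairs with $b<a$.

Both complexes are functorial on $\cC$: a bijection of legs sends the summand $m$ to the summand indexed by its image, or to zero if there is no such summand. Totalization gives triangulated functors $\Delta,\nabla:K^b(\bar\cC)\to K^b(\bar\cH)$ and natural maps $\Delta(X)\to X\to\nabla(X)$. The cones of these maps involve only shorter words.

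\begin{lem}\label{lem:orth}
These maps induce $\Hom_{K^b(\bar\cC)}(X,Y)\simeq\Hom_{K^b(\bar\cH)}(\Delta X,\nabla Y)$.
\end{lem}

\begin{proof}
It suffices to show that $\Hom_\cC(u,w)\to\Hom^\bullet_\cH(\Delta u,\nabla w)$ is a quasi-isomorphism for words $u,w$. By Proposition~\ref{prop:basis}, a basis element of the target is an admissible diagram from $u$ to $w$, with a subset of its caps and a subset of its cups. The differential does not change the diagram. The subcomplex belonging to one diagram is the Koszul complex on its caps and cups. It is acyclic unless there are none.
\end{proof}

\subsection{Difference operators}

Given $\pi=(a,b)$, view an array $T\in w(U)$ as a matrix in the indices $x_a,x_b$, and put
\begin{equation}\label{eq:partial}
\partial_\pi T=\sum_n\,[e_{n,n+1},\,e_{n+1,n}T],\qquad \partial^\pi T=\sum_n e_{n,n+1}\,[e_{n+1,n},T].
\end{equation}
Such a sum has the following meaning. We apply $\sum_n e_{n+1,n}\otimes u_n$, then $\sum_n e_{n,n+1}\otimes u_n$, and then the map $u_n\otimes u_{n'}\mapsto\delta_{nn'}$ of coefficients. Here the $u_n$ form a basis of an auxiliary space.

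Both operators are the identity off the diagonal $x_a=x_b$. Let $T(n)$ denote the diagonal entries, with all other indices fixed and with $T(0)=0$. Then
$$(\partial_\pi T)(n)=T(n)-T(n-1),\qquad(\partial^\pi T)(n)=T(n)-T(n+1).$$

\begin{lem}\label{lem:diff}
If $a<b$, then $\partial^\pi$ is bijective on $w$, and $\partial_\pi$ is injective with cokernel the cap $w\to w\setminus\pi$. If $b<a$, then $\partial_\pi$ is bijective, and $\partial^\pi$ is surjective with kernel the cup $w\setminus\pi\to w$.
\end{lem}

\begin{proof}
Let $x$ satisfy \eqref{eq:supp}, with $x_a=x_b=n$.

If $b<a$, then \eqref{eq:supp} persists when $n$ is increased. So we may take partial sums along the diagonal. They invert $\partial_\pi$, and after a shift and a change of sign they give a right inverse of $\partial^\pi$. The kernel of $\partial^\pi$ consists of the diagonal arrays that are constant in $n$.

If $a<b$, then $n\le f(x_{b'})$ for some $b'<a$, so the diagonal sequences are finite. When $n$ is decreased, \eqref{eq:supp} persists with $f\circ f$ in place of $f$: a leg that was bounded through $b$ is now bounded through $b'$. So we may take the tail sums $\sum_{n'\ge n}T(n')$, and they invert $\partial^\pi$. The operator $\partial_\pi$ is injective. If $\sum_nT(n)=0$, then $n\mapsto-\sum_{n'>n}T(n')$ is a preimage of the diagonal of $T$ under $\partial_\pi$. Finally, the cap is surjective, as one sees using arrays supported at $n=1$.
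\end{proof}

For a matching $m$ put $\partial_m=\prod_{\pi\in m}\partial_\pi$ and $\partial^m=\prod_{\pi\in m}\partial^\pi$. Let $\Delta_m(w)$ and $\nabla_m(w)$ be the parts of $\Phi\Delta(w)$ and $\Phi\nabla(w)$ indexed by subsets of $m$. Operations on disjoint pairs of legs commute. Applying Lemma~\ref{lem:diff} to one pair at a time, we obtain quasi-isomorphisms of complexes of generalized spaces
\begin{equation}\label{eq:qis}
\partial_m:w\longrightarrow\Delta_m(w),\qquad\partial^m:\nabla_m(w)\longrightarrow w .
\end{equation}
They are natural with respect to the inclusions $w\le w'$.

\subsection{Standard and costandard objects}

Fix $d$, and a space $C$ of finite dimension at least $2d$. Its basis vectors are indexed by \emph{colours} $1,2,\dots$, and its matrix units are $e^C_{ij}$. Choose an isomorphism $V\simeq V\otimes C$, and regard all representations as representations of $\gl(V\otimes C)$. Then a word $w$ becomes $w\otimes C^{I,J}$, where $C^{I,J}=C^{\otimes I}\otimes(C^*)^{\otimes J}$.

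We recall the classical decomposition of mixed tensors \cite{Ko,B}. Let $(|I|,|J|)=(p,q)$ with $p+q\le d$. Let $C_m\subset C^{I\setminus m,J\setminus m}$ be the common kernel of all contractions, and let $\bar C_m\simeq C_m$ be the quotient of the same space by the images of all cups. Insertion of identity tensors $\delta_m$ and contraction $\tr_m$ give mutually dual isomorphisms
\begin{equation}\label{eq:colour}
\bigoplus_mC_m\xrightarrow{\ \sim\ }C^{I,J},\qquad C^{I,J}\xrightarrow{\ \sim\ }\bigoplus_m\bar C_m ,
\end{equation}
where $m$ runs over all matchings. For $|m|=k$, the simple $\gl(C)$-constituents of $C_m$ correspond to pairs of Young diagrams of degrees $p-k$ and $q-k$. Each of them has the weight
$$\chi_k=(1^{p-k},0^k,(-1)^{q-k},0,\dots,0).$$

The \emph{top} of $Y\in\A_d$ in bidegree $(p,q)$ is its weight space of weight $\chi_0$. It is an equivariant leg module: the leg $i$ acts through $\pm\,\g\otimes e^C_{ii}$, and $G$ acts by permutation matrices. Taking the top is exact. For a word $w$ of length at most $p+q$, the top is $\rho(M_w)$ if $w$ has bidegree $(p,q)$, and zero otherwise.

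\begin{prop}\label{prop:key}
Let $M\in\cM^G$. The complexes $\Phi\Delta(M)$ and $\Phi\nabla(M)$ have cohomology only in degree $0$, and both have top $\rho(M)$. The representation $\Phi\Delta(M)$ is generated by its top. Every nonzero subrepresentation of $\Phi\nabla(M)$ has nonzero top.
\end{prop}

\begin{proof}
The assertion about the top is clear. The other assertions pass to direct summands, so we may assume that $M$ is induced from $M'\in\cM$. Then $M$ is represented by a complex $X$ of labelled words and label-preserving maps, with $\Phi X\simeq\rho(M')$.

Under the second isomorphism \eqref{eq:colour}, contraction along $\pi$ is the projection onto the summands with $\pi\in m$. Under the first, the cup along $\pi$ is the inclusion of these summands. So for $V\otimes C$ the two complexes of a word $w$ are $\bigoplus_m\Delta_m(w)\otimes\bar C_m$ and $\bigoplus_m\nabla_m(w)\otimes C_m$. By \eqref{eq:qis}, naturally in $w$,
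\begin{equation}\label{eq:size}
\Phi\Delta(w)\simeq\bigoplus_mw\otimes\bar C_m,\qquad\Phi\nabla(w)\simeq\bigoplus_mw\otimes C_m .
\end{equation}
Therefore $\Phi\Delta(X)$ and $\Phi\nabla(X)$ are concentrated in degree $0$, and are given by \eqref{eq:size} with $\rho(M')$ in place of $w$. All operations used below are natural in $w$. Hence it suffices to compute them on words, and the resulting identities hold on the cohomology of $X$.

\emph{Generation.} Fix a matching $m$. Let $\kappa$ colour the upper legs bijectively by $1,\dots,p$ and the lower legs bijectively by $p+1,\dots,p+q$. Let $t_\kappa\in C^{I,J}$ be the corresponding monomial, so that $T\otimes t_\kappa$ lies in the top.

For $\pi=(a,b)\in m$, the Lie action gives
$$\sum_n\big(e_{n,n+1}\otimes e^C_{\kappa(b)\kappa(a)}\big)\big(e_{n+1,n}T\otimes t_\kappa\big)=T\otimes t'-(T-\partial_\pi T)\otimes t'' .$$
Here $t'$ has the colour $\kappa(b)$ on both legs of $\pi$, and $t''$ has the colour $\kappa(a)$ on both. The other legs are unaffected. Perform this for all $\pi\in m$ together, applying the leg operations $e_{n+1,n}$ first. We get an element $z$ of the subrepresentation generated by the top.

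The colour contraction $\tr_{m'}z$ vanishes unless $m'\subseteq m$. Also $\tr_mz=\partial_mT\otimes t$, where $t$ is the monomial of $\kappa$ on the legs outside $m$. In terms of \eqref{eq:size}, $z$ is thus $T\otimes t$ plus components indexed by proper subsets of $m$. The monomials $t$ generate $\bar C_m$ over $\gl(C)$. By induction on $|m|$, the top generates every summand.

\emph{Cogeneration.} A nonzero subrepresentation of $\Phi\nabla(X)$ contains, for some $k$, a vector $z\ne0$ of weight $\chi_k$ in the sum of the components with $|m|=k$. On the level of words, such a vector is the class of
$$\sum_{m,\kappa}T_{m,\kappa}\otimes\delta_m\otimes t_\kappa .$$
Here $\kappa$ colours the upper and lower legs outside $m$ bijectively by the colours at which $\chi_k$ equals $1$ and $-1$, respectively. Its components in \eqref{eq:size} are $\partial^mT_{m,\kappa}$.

Fix $(m,\kappa)$, and extend $\kappa$ to a colouring $\tilde\kappa$ of all legs of the kind used above. For each $(a,b)\in m$ act by
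$$\sum_ne_{n+1,n}\otimes e^C_{\tilde\kappa(a)\tilde\kappa(b)}\otimes u_n .$$
The result $z'$ lies in the top. These operators do not affect the colours occurring in $\chi_k$. They can turn a factor $\delta_{(a',b')}$ into the colours $\tilde\kappa(a'),\tilde\kappa(b')$ only if $(a',b')\in m$. So only the term $(m,\kappa)$ contributes to the coefficient of $t_{\tilde\kappa}$ in $z'$. This coefficient is the iterated commutator of $T_{m,\kappa}$ with $\sum_ne_{n+1,n}\otimes u_n$ on the pairs of $m$.

By \eqref{eq:partial}, further leg operations turn this coefficient into $\partial^mT_{m,\kappa}$. Thus each component of $z$ is recovered from an element of the top of the subrepresentation generated by $z$. That top is therefore nonzero.
\end{proof}

For a label $\bl$ put $\Delta_\bl=\Delta(P_\bl)$ and $\nabla_\bl=\nabla(Q_\bl)$. There is a canonical map $\Delta_\bl\to\nabla_\bl$. We denote by $L_\bl$ the image of $\Phi\Delta_\bl\to\Phi\nabla_\bl$.

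\begin{cor}\label{cor:hom}
The representation $L_\bl$ is simple, and $\dim\Hom(\Phi\Delta_\bl,\Phi\nabla_\bn)=\delta_{\bl\bn}$.
\end{cor}

\begin{proof}
The representation $L_\bl$ is generated by the top $\rho(Q_\bl)$ of $\Phi\nabla_\bl$. This top is simple, so it is contained in every nonzero subrepresentation of $\Phi\nabla_\bl$. Hence $L_\bl$ is simple.

The image of a nonzero map $\Phi\Delta_\bl\to\Phi\nabla_\bn$ has nonzero top in the bidegrees of both $\bl$ and $\bn$. This forces the bidegrees to agree. The map is then determined by its restriction to the top, and Corollary~\ref{cor:equiv} applies.
\end{proof}

\subsection{The main theorem}

We use two standard results. Let $\mathcal D$ be a linear triangulated category with finite-dimensional spaces $\Hom^\bullet(X,Y)$. Suppose it is generated by objects $\nabla_1,\dots,\nabla_n$. Suppose also that objects $\Delta_1,\dots,\Delta_n$ are given, with $\Hom^\bullet(\Delta_i,\nabla_j)=\delta_{ij}\CC$ in degree $0$ and $\Delta_i\simeq\nabla_i$ modulo $\langle\nabla_j:j<i\rangle$.

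\begin{itemize}
\item[(B)] \cite[Propositions 1 and 2]{Bez}. The subcategories $\langle\nabla_j:j\le i\rangle$ are thick. There is a bounded $t$-structure whose aisles are generated under extensions by the $\Delta_i[k]$ and by the $\nabla_i[-k]$, $k\ge0$. Its heart $\mathcal B$ has finite length. The simple objects of $\mathcal B$ are the pairwise non-isomorphic images of the maps $H^0\Delta_i\to H^0\nabla_i$. These two objects are the projective cover and the injective hull of the $i$-th simple object in the Serre subcategory generated by the first $i$ simple objects.
\item[(BGS)] \cite[Section 3.2]{BGS}. If all $\Delta_i$ and $\nabla_i$ lie in $\mathcal B$, then $\mathcal B$ is a highest weight category with these standard and costandard objects. (The hypothesis $\Ext^2_{\mathcal B}(\Delta_i,\nabla_j)=0$ of loc.\ cit.\ holds because this group embeds in $\Hom^2_{\mathcal D}$.) In particular, $\mathcal B$ has enough projectives with $\Delta$-filtrations and enough injectives with $\nabla$-filtrations, and $\Ext_{\mathcal B}^{>0}(\Delta_i,\nabla_j)=0$.
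\end{itemize}

\begin{thm}\label{thm:main}
The following assertions are true.
\begin{enumerate}
\item[(i)] Every object of $\A$ has finite length. The $L_\bl$ are pairwise non-isomorphic and exhaust the simple objects.
\item[(ii)] Each $\A_d$ is a highest weight category with standard objects $\Phi\Delta_\bl$ and costandard objects $\Phi\nabla_\bl$, where $|\bl|\le d$.
\item[(iii)] The functor $\Phi$ induces equivalences $K^b(\bar\cH_d)\simeq D^b(\A_d)$ and a monoidal equivalence
$$K^b(\bar\cH)\simeq D^b(\A).$$
In particular, for words $u,w$ the admissible diagrams form a basis of $\Hom_\A(u,w)$, and $\Ext^k_\A(u,w)=0$ for $k>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal D=K^b(\bar\cH_d)$. Order the labels with $|\bl|\le d$ by increasing $|\bl|$, and within each bidegree so that larger types come first. Then the kernel of $P_\bl\to Q_\bl$ has only constituents preceding $\bl$.

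The cones of $\Delta(X)\to X\to\nabla(X)$ involve shorter words. By Corollary~\ref{cor:equiv} and induction on $e$, the $\nabla_\bl$ with $|\bl|\le e$ therefore generate $K^b(\bar\cH_e)$, and $\Delta_\bl\simeq\nabla_\bl$ modulo the preceding objects. Lemma~\ref{lem:orth} gives $\Hom^\bullet(\Delta_\bl,\nabla_\bn)=\delta_{\bl\bn}\CC$. Thus (B) applies; let $\mathcal B$ be the heart.

By Proposition~\ref{prop:key}, the functor $\Phi:\mathcal D\to D^b(\A_d)$ is $t$-exact. It sends the simple objects of $\mathcal B$ to the simple representations $L_\bl$. Hence it is faithful on $\mathcal B$, and an object of $\mathcal D$ lies in $\mathcal B$ as soon as its image lies in $\A_d$. So $\mathcal B$ contains all $\Delta_\bl$, all $\nabla_\bl$, and all words of length at most $d$. In particular (BGS) applies.

Let $P\in\mathcal B$ be projective and $Y\in\mathcal B$ injective. Their filtrations and Corollary~\ref{cor:hom} give
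$$\dim\Hom(\Phi P,\Phi Y)\le\sum_\bl(P:\Delta_\bl)(Y:\nabla_\bl)=\dim\Hom_{\mathcal B}(P,Y).$$
Since $\Phi$ is faithful, it is bijective on $\Hom_{\mathcal B}(P,Y)$. Using projective presentations and injective copresentations, we conclude that $\Phi$ is fully faithful on $\mathcal B$.

An exact fully faithful functor on a category of finite length which preserves simple objects has image closed under subquotients. This follows by induction on length, since every simple subobject of $\Phi X$ comes from a simple subobject of $X$. As the image of $\mathcal B$ contains the words of length at most $d$, we get $\mathcal B\simeq\A_d$. This proves (i) and (ii).

By (ii), $\Hom^\bullet_{D^b(\A_d)}(\Phi\Delta_\bl,\Phi\nabla_\bn)=\delta_{\bl\bn}\CC$. So $\Phi$ is bijective on $\Hom^\bullet(\Delta_\bl,\nabla_\bn)$. Both families generate $\mathcal D$, hence $\Phi$ is fully faithful on $\mathcal D$. Its image contains all simple objects, so it is an equivalence. Finally, any bounded complex over $\A$ lies in some $\A_d$, and therefore $D^b(\A)=\varinjlim D^b(\A_d)$. This proves (iii).
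\end{proof}

For $r=0$ there are no cups, and $L_{(\lambda,\mu)}$ is the traceless part of $\mathbb S_\lambda(E)\mathbb S_\mu(F)$, where $\mathbb S_\lambda$ denotes the Schur functor. These are the simple objects of $\T_{\gl(V)}$. The first new simple object is
$$L_{(\emptyset,\emptyset;\square,\square)}=FE/(EF+\one).$$
The adjoint representation has length $4$. Its constituents are this object, $L_{(\square,\square)}$, and $\one$ twice. In general, $L_\bl$ is the only constituent of the explicit representation $\Phi Q_\bl=\rho(Q_\bl)^G$ whose label has degree $|\bl|$.

\section{Monoidal structure, duality and universality}

\subsection{The ordered product}

\begin{thm}\label{thm:product}
\begin{enumerate}
\item[(i)] For $\bl=(\lambda_0,\mu_0;\dots;\lambda_r,\mu_r)$ one has
$$L_\bl\simeq L_{(\lambda_0,\mu_0)}\,L_{(\emptyset,\emptyset;\lambda_1,\mu_1)}\cdots L_{(\emptyset,\emptyset;\lambda_r,\mu_r)}.$$
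\item[(ii)] The classes $[\mathbb S_\lambda(E)]$ and $[\mathbb S_\mu(F)]$ define a ring isomorphism $\Lambda*\Lambda\simeq K_0(\A)$, where $*$ is the coproduct of associative rings.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition~\ref{prop:key}, $L_\bl$ is also the image of $\Phi\Delta(Q_\bl)\to\Phi\nabla(Q_\bl)$. Let $r\ge1$. Let the complexes $X'$ and $X''$ represent $Q_{\bl'}$ and $Q_{\bl''}$, where $\bl'$ is $\bl$ without its last pair and $\bl''=(\emptyset,\emptyset;\lambda_r,\mu_r)$. By \eqref{eq:concat}, $X'X''$ represents $Q_\bl$. The canonical map factors as
$$\Delta(X'X'')\to\Delta(X')\Delta(X'')\to\nabla(X')\nabla(X'')\to\nabla(X'X'').$$
After applying $\Phi$, the middle arrow has image $L_{\bl'}L_{\bl''}$. It suffices to show that the outer arrows become isomorphisms.

As before, we may pass to labelled complexes, so that $X'X''$ represents some $Q_R$. Decompose by \eqref{eq:colour} and use \eqref{eq:qis}. On the summand $m$, the outer arrows become the products of the operators $\partial_\pi$, respectively $\partial^\pi$, over those $\pi=(a,b)\in m$ which join the two factors. They act on $\rho(Q_R)$, and $a,b$ have different levels.

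These operators are the identity, because $\{x\in X_f:x_a=x_b\}$ is small. This is clear if the level of $a$ is the larger one. Otherwise, choose $a'\in I$ of the level of $b$, and $b'\in J_*$ of the level of $a$. Then $x_{a'}\le f(x_b)=f(x_a)\le f(f(x_{b'}))$, while $(a',b')\notin R$.

(ii) A nonzero morphism of $\cC$ between distinct words increases the number of pairs in which $F$ precedes $E$. The endomorphism algebra of a word in $\cC$ is the group algebra of the product of the symmetric groups of its maximal constant blocks. So the indecomposable objects of $\bar\cC$ are the alternating products of nontrivial Schur functors of $E$ and of $F$. Their classes form a basis of $K_0(K^b(\bar\cC))$, and they correspond to the standard basis of $\Lambda*\Lambda$.

By Corollary~\ref{cor:equiv} and Theorem~\ref{thm:main}, the functor $\Phi\Delta$ induces an isomorphism of this group with $K_0(\A)$. The class $[\Phi\Delta X]$ differs from $[\Phi X]$ by terms of lower degree. Hence the alternating products form a basis of $K_0(\A)$ as well.
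\end{proof}

\subsection{The symmetric product and duality}

By \eqref{eq:supp}, a word is the union over $f\in\cF$ of functors $h_W$, where $W$ has as a basis the points $x$ allowed by $f$. Consequently $u\otimes^*w$ consists of the arrays that satisfy \eqref{eq:supp} separately for $u$ and for $w$. In particular $u\otimes^*w\subset uw$. Since $\otimes^*$ is biexact, $\A$ is closed under $\otimes^*$.

\begin{lem}\label{lem:ext}
For words $u,w$ one has $\Ext^k_\A(u\otimes^*w,\one)=0$ for $k>0$.
\end{lem}

\begin{proof}
We show by induction on the total length that $u\otimes^*w$ is isomorphic in $D^b(\A)$ to a complex of sums of words in nonnegative degrees. The lemma then follows from Theorem~\ref{thm:main}(iii).

There is nothing to prove if one word is empty. If $u=Eu'$, then $u\otimes^*w=E(u'\otimes^*w)$, and similarly if $w$ begins with $E$. Otherwise $u=Fu'$ and $w=Fw'$, with first legs $b$ and $b'$. There is an exact sequence, of the kind considered in \cite{Bei},
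$$0\to u\otimes^*w\to F(u'\otimes^*w)\oplus F(u\otimes^*w')\to FF(u'\otimes^*w')\to0 .$$
Indeed, the two middle terms are subspaces of the last one, with intersection $u\otimes^*w$. The part of an array where $x_b\ge x_{b'}$ lies in the first of them, and the rest lies in the second.

By induction and Theorem~\ref{thm:main}(iii), the last arrow is represented by a map of complexes of words in nonnegative degrees. Its cone shifted by $-1$ is again such a complex.
\end{proof}

Let $w^\vee$ be the word obtained from $w$ by interchanging $E$ and $F$, keeping the order of the legs. By \eqref{eq:supp}, the supports of arrays in $w^\vee$ and in $w$ have finite intersection. So $\sum_xT(x)\otimes T'(x)$ defines an invariant pairing $w^\vee\otimes^*w\to\one$.

\begin{lem}\label{lem:dual}
For every representation $Y$, this pairing induces an isomorphism $\Hom(Y,w^\vee)\simeq\Hom(Y\otimes^*w,\one)$.
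\end{lem}

\begin{proof}
For a generalized space $X$, let $X^\vee(U)$ be the space of natural transformations $X\to U\otimes(-)$. Pairings $Y\otimes^*X\to\one$ of generalized spaces are the same as maps $Y\to X^\vee$. We must show that the two meanings of $w^\vee$ agree. The statement about equivariant maps then follows from the invariance of the pairing.

Clearly $\one^\vee=\one$ and $(EX)^\vee=FX^\vee$. To see that $(FX)^\vee=EX^\vee$ we use a version of Specker's argument. Let $\theta:\prod_nX\to U\otimes(-)$ have restrictions $\theta_n$ to the factors. Given $x_n\in X(U_n)$, regard $(x_n)$ as an element of $\prod_nX(\bigoplus_kU_k)$. By naturality, its image in $U\otimes\bigoplus_kU_k$ has components $\theta_k(x_k)$. Hence almost all $\theta_n$ vanish. Taking all $U_k$ equal and applying the sum map gives $\theta=\sum_n\theta_n$.
\end{proof}

\begin{thm}\label{thm:dual}
There is a triangulated antiequivalence $\DD$ of $D^b(\A)$ with $\DD^2\simeq\mathrm{Id}$ and $\DD w=w^\vee$, such that, naturally in $X$ and $Y$,
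$$\Hom(X\otimes^*Y,\one)\simeq\Hom(X,\DD Y).$$
Thus $(D^b(\A),\otimes^*)$ is a $*$-autonomous, or Grothendieck--Verdier, category \cite{Ba,BD} with dualizing object $\one$. Its internal Hom is $\underline{\Hom}(X,Y)=\DD(X\otimes^*\DD Y)$. On $\T_{\gl(V)}$ the functor $\DD$ is the continuous dual.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dual} and Theorem~\ref{thm:main}(iii), $w\mapsto w^\vee$ is a contravariant functor on $\cH$. It is an involution since the pairing is symmetric in $w$ and $w^\vee$. Let $\DD$ be its extension to $K^b(\bar\cH)\simeq D^b(\A)$.

For complexes $X,Y$ over $\bar\cH$, Lemma~\ref{lem:dual} identifies the complexes $\Hom^\bullet(X\otimes^*Y,\one)$ and $\Hom^\bullet(X,\DD Y)$. Their zeroth cohomology computes morphisms in $D^b(\A)$, by Lemma~\ref{lem:ext} and Theorem~\ref{thm:main}(iii) respectively. This gives the stated isomorphism, and the formula for the internal Hom follows formally.

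By \cite{DPS} and \cite[Theorem 3.9]{EP}, every object of $\T_{\gl(V)}$ has a finite resolution by summands of sums of the modules $\mathbf V^{p,q}$. On these modules $\DD$ is the continuous dual. The last assertion follows because continuous duality is exact.
\end{proof}

For example, $\underline{\Hom}(E,E)=FE$ is the adjoint representation. The second symmetric product $X\otimes^!Y=\DD(\DD X\otimes^*\DD Y)$ agrees with the product $\widehat\otimes^!$ of \cite{EP} on the modules $\widehat{\mathbf V}^{p,q}$.

The passage to the derived category cannot be avoided here. The inclusion $EF\to FE$ is its own dual, so
$$\DD(FE/EF)\simeq(FE/EF)[-1].$$
In an abelian category, a self-dual monomorphism would be an isomorphism.

\subsection{Universality}

The definition of $\cH$ and Theorem~\ref{thm:main}(iii) yield a universality property in which evaluation and coevaluation occur together.

\begin{cor}
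Let $\mathcal T$ be an additive idempotent complete linear monoidal category. Let $X,Y\in\mathcal T$ be equipped with an involution of $X\otimes X$ satisfying the braid relation, and with morphisms $X\otimes Y\to\one$ and $\one\to Y\otimes X$ satisfying the two adjunction identities. Then there is a triangulated monoidal functor
$$D^b(\A)\longrightarrow K^b(\mathcal T)$$
which sends $E,F,s,\varepsilon,\eta$ to these data. Its restriction to $\bar\cH$ is unique up to isomorphism.
\end{cor}

One may take for $\mathcal T$ the finite-dimensional modules over $\gl(n)$ or $\gl(m|n)$, or a Deligne category $\mathrm{Rep}(GL_t)$. One may also start from an arbitrary object $Z$ of an additive idempotent complete linear closed symmetric monoidal category, and take the endofunctors $X=Z\otimes(-)$ and $Y=\underline{\Hom}(Z,-)$. Thus every complex of these functors built from flips, evaluations and coevaluations has a universal model among the representations of $\gl(V)$, and it is contractible for all $Z$ as soon as it is exact for $Z=V$.

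\end{document}
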